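\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Kb}{\mathcal{K}}
\newcommand{\Rb}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Weak-Field Density of States of d-wave Superconductors in the Mixed State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field dependence of the quasiparticle density of states (DOS) is a standard test for gap nodes, but its theory rests on semiclassical approximations, linearization, or numerical work. We derive it, with error bounds that hold at arbitrarily weak field $H$, from the lattice Bogoliubov-de Gennes equations for a d-wave order parameter with arbitrary vortex cores. At temperatures that are a fixed large multiple of the intervortex energy scale, the field-induced DOS is of order $H^{1/2}$, with a leading coefficient that is independent of the cores. Damping confined to the cores produces a zero-temperature DOS of at least order $H^{1/2}$, compared with at most order $H$ for s-wave pairing. For a generic isolated vortex the zero-bias local DOS is finite, and the smooth part of its $1/r$ tail has a universal amplitude which we obtain in closed form. Consequences for calorimetry and tunneling microscopy are discussed.
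\end{abstract}

\maketitle

The nodes of a $d_{x^2-y^2}$ gap change the way in which a superconductor responds to a magnetic field. For s-wave pairing the low-energy quasiparticles of the mixed state are confined to vortex cores\cite{caroli}, and their density of states (DOS) is proportional to the field $H$. For d-wave pairing Volovik\cite{volovik} argued semiclassically that the Doppler shift of nodal quasiparticles gives $N(0)\propto H^{1/2}$, and specific heat data\cite{moler} support this. Wang and MacDonald\cite{wm} tested the argument by solving the Bogoliubov-de Gennes (BdG) equations of a lattice model numerically. They found a large enhancement of $N(0)$ over the s-wave value, and a zero-bias peak in the core which they expected to become a bound state for an isolated vortex. The fields they could reach were too strong to determine the exponent.

Semiclassical theory was later extended to temperatures above the Doppler energy, where it predicts an entropy per vortex that is logarithmic in $T/H^{1/2}$\cite{kv}. Simon and Lee\cite{sl} obtained scaling in this variable by linearizing the BdG equations at the nodes. The linearized DOS of a Bravais vortex lattice, however, vanishes at zero energy\cite{ft00,mhs}. A residual DOS of order $H^{1/2}$ reappears in studies of disordered arrays\cite{disorder}. For a single vortex, numerical work found no bound state\cite{ft98}, and Mel'nikov\cite{melnikov} found zero-energy solutions of the linearized equations that vary as $r^{-1/2}$. Because of this singularity the core affects the spectrum at leading order however weak the field, and the levels of the lattice model oscillate with field instead of scaling\cite{mt}. It is therefore not evident which weak-field predictions hold microscopically. In this paper we prove three results for the lattice equations themselves. Equation~(\ref{main}) gives the field-induced DOS and entropy with a bounded remainder per vortex, Eq.~(\ref{damped}) is an $H^{1/2}$ law at zero temperature, and Eq.~(\ref{tail}) gives the zero-bias tunneling conductance around a vortex. We know of no earlier proof of the first two, and no earlier determination of the amplitude in the third.

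We consider one square-lattice layer with nearest-neighbor hopping $t$ and d-wave bond pairing $\Delta\le t$, as in Ref.~\cite{wm}. We set $\hbar$, $k_B$, $t$ and the lattice constant to one. When half of the order parameter phase $\phi$ is removed from each Nambu component\cite{vm}, the BdG matrix becomes
\begin{equation}
\Hb_{ij}=s_{ij}\left(\Hb_0+V[\vec p\,]\right)_{ij}+W_{ij}.
\label{model}
\end{equation}
Here $\Hb_0(\vec k)=\xi_k\tau_3+\Delta_k\tau_1$, with $\xi_k=-2(\cos k_1+\cos k_2)-\mu$, $\Delta_k=2\Delta(\cos k_1-\cos k_2)$ and $|\mu|<4$. It has four nodes $\vec k_a$, with velocities $v_F$ and $v_\Delta$ in the ratio $\alpha=v_F/v_\Delta=t/\Delta$. The bond signs $s_{ij}=\pm1$ multiply to $-1$ around each vortex. The Doppler term is $V_{ij}=-i\vec p\cdot(\vec r_j-\vec r_i)$ on nearest-neighbor bonds, where $\vec p=\nabla\phi/2-e\vec A/c$ is evaluated at the bond center. The Hermitian matrix $W$ has finite range. It contains the higher orders of the Peierls factors, the suppression of pairing in the cores, and any induced order.

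The vortices have density $L^{-2}=H/\Phi_0$, with $\Phi_0=hc/2e$, and form a periodic pattern whose unit cell may be arbitrarily large. They are at least $c_0L$ apart, and no point is farther than $L/c_0$ from one of them. Let $d-1$ be the distance to the nearest vortex. We assume that
\begin{equation}
|\vec p\,|\le \frac Cd,\qquad |\nabla\vec p\,|+|W_{ij}|\le \frac C{d^2},\qquad
\vec p=\frac{\hat z\times\vec r}{2r^2}+O(1/L),
\label{class}
\end{equation}
where the last condition applies at distances $1<r<c_0L/2$ from a vortex. An isolated vortex corresponds to $L=\infty$. Since $C$ is arbitrary, so is the core. These conditions hold for the London flow of a vortex lattice with a pairing amplitude that heals as $r^{-2}$ or faster. We do not solve the gap equation, so for a self-consistent solution they are an assumption. Below, the positive constants $c$ and $C$ and the error terms may depend on $\alpha$, $\mu$ and the constants just introduced, but never on $L$ or $T$.

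We first examine the region outside one core. Taylor expansion gives
\begin{gather}
\Hb\, e^{i\vec k_a\cdot\vec r}w=e^{i\vec k_a\cdot\vec r}\left[D_aw+O\!\left(|\nabla^2w|+\frac{|\nabla w|}{r}+\frac{|w|}{r^2}+\frac{|w|}{L}\right)\right],
\label{taylor}\\
D_a=-iv_F\tau_3\partial_x-iv_\Delta\tau_1\partial_y\mp v_Fy/2r^2 .
\nonumber
\end{gather}
The coordinates $x$ and $y$ run along and across the nodal direction, and $w$ changes sign on circling the vortex. The sign of the last term plays no role. Put $(x/v_F,y/v_\Delta)=R(\cos\theta,\sin\theta)$, $(\sigma_1,\sigma_2,\sigma_3)=(\tau_3,\tau_1,\tau_2)$, and $w=R^{-1/2}e^{-i\sigma_3\theta/2}\chi$. Then $\chi$ is periodic in $\theta$, and $RD_a$ becomes
\begin{equation}
\Pi=-i\sigma_1R\partial_R-i\sigma_2\partial_\theta+U,\qquad
U(\theta)=\mp\frac{\alpha\sin\theta}{2(\alpha^2\cos^2\theta+\sin^2\theta)} .
\end{equation}
A zero mode proportional to $R^\nu$ obeys the Zakharov-Shabat equation $\partial_\theta\chi=(i\nu\sigma_3-iU\sigma_2)\chi$. In terms of the true polar angle $\varphi$, the area of one lobe of $U$ is
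\begin{equation}
A=\int_0^\pi|U|\,d\theta=\frac12\int_0^\pi\sin\theta\,d\varphi<\frac\pi2 .
\end{equation}
The value $\pi/2$ is the known threshold for complex eigenvalues of this equation on a line\cite{ks}, and a singly quantized vortex stays below it at every anisotropy. We now show that, as a result, all allowed exponents are real, and that there is one for each integer $n$, with
\begin{equation}
\nu_0=0,\qquad |\nu_n-n|\le A/\pi<1/2 .
\label{exponents}
\end{equation}

Let $M(\nu)$ be the transfer matrix from $\theta=0$ to $\pi$, in the basis where $\sigma_3$ is diagonal. Since $U(\theta+\pi)=-U(\theta)$ and $\det M=1$, the transfer matrix for a full turn is
\[
(\sigma_3M)^2=1+(M_{11}-M_{22})\,\sigma_3M .
\]
The exponents are thus the zeros of $M_{11}-M_{22}$, and each carries two modes. Conjugation by $\sigma_2$ reverses $\nu$, so we may take ${\rm Im}\,\nu\ge0$. For the solution starting from $(0,1)$, the ratio $\zeta=\chi_1/\chi_2$ obeys $\zeta'=2i\nu\zeta-U(1+\zeta^2)$. Hence $|\zeta|\le\tan\int_0^\theta|U|$. The function $q=e^{i\pi\nu}M_{22}=\exp\int_0^\pi U\zeta\,d\theta$ therefore satisfies $|q|\ge\cos A$. Since $\|M\|\le e^{\pi\,{\rm Im}\,\nu}$, the ratio $\Theta=M_{11}/M_{22}$ is bounded and analytic in the upper half plane. For real $\nu$ we have $M\in SU(2)$, so $\Theta=e^{2i(\pi\nu-\arg q)}$. In that case $e^{-i\nu\sigma_3\theta}\chi$ moves on the unit sphere with speed $|U|$, which gives ${\rm Re}\,q\ge\cos A$ and $|\arg q|\le A$. By the maximum principle $|\Theta|<1$ above the real axis, and the phase of $\Theta$ has a positive derivative along it. The roots of $\Theta=1$ are therefore real and simple, and they satisfy Eq.~(\ref{exponents}).

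The two modes with $\nu=0$ are those of Ref.~\cite{melnikov}. We choose the combinations
\begin{equation}
w^\pm=\frac{e^{-i\sigma_3\theta/2}\,e^{-i\sigma_2\gamma(\theta)}e_\pm}{(Jv_Fv_\Delta R)^{1/2}},\qquad
\gamma=\int_{\pi/2}^\theta U\,d\theta',\qquad J=\int_0^{2\pi}\!\cos2\gamma\,d\theta,
\label{modes}
\end{equation}
where $e_\pm$ are unit spinors with $\sigma_1e_\pm=\pm e_\pm$. We have $J>0$ because $|2\gamma|\le A$. The mirror operation $\chi(\theta)\to\sigma_1\chi(\pi-\theta)$ commutes with $\Pi$, and $w^\pm$ have parity $\pm1$. They carry outward flux $\pm1$, with no cross term, and they are orthogonal at every point.

Fix $\beta>0$ and $\kappa$ with $1/2+\beta<\kappa<1-A/\pi$. Let $\Pi(\nu)$ denote $\Pi$ with $R\partial_R$ replaced by $\nu$. In the strip $|{\rm Re}\,\nu|\le\kappa$ its inverse has only a simple pole at $\nu=0$. The inverse is $O(1/|\nu|)$ at large $|\nu|$, because $(\sigma_1b-i\sigma_2\partial_\theta)^2\ge b^2$ for real $b$. Two consequences follow by shifting Mellin contours\cite{methods}.

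(i) A solution of $D_aw=0$ whose norm on every ring $\rho\le r<2\rho$ is $O(\rho^{-\beta}+\rho)$ is a combination of $w^\pm$. To see this, split $\chi=\chi_<+\chi_>$ smoothly at $R=1$. Then $\Pi\chi_>=-\Pi\chi_<$ has an entire Mellin transform $\hat g$. The functions $\chi_>$ and $-\chi_<$ are the inverse transforms of $\Pi(\nu)^{-1}\hat g$ along ${\rm Re}\,\nu=\kappa$ and $-\kappa$, so $\chi$ is the residue at $\nu=0$.

(ii) A square-integrable solution of $D_aw=iw$ is outgoing at the origin. Here $\Pi\chi=iR\chi$, and the contour for $\chi_<$ can be moved from ${\rm Re}\,\nu=-1/2$ to $1/2$. This gives $w=b^+w^++b^-w^-+w'$, with $w'/r$ square integrable near the origin. The mirror-odd part $w_{\rm odd}$ solves the same equation, and its outward flux at the origin is $-|b^-|^2$. The continuity equation equates this flux to $2\|w_{\rm odd}\|^2$, so $b^-=0$.

To transfer these facts to the lattice we use a local estimate. Call a square of side $\rho$ a patch if its distance from every vortex is at least $2\rho$. Around a patch we may set $s_{ij}=1$, and then $\Hb-\Hb_0=O(1/\rho)$. If $\eta$ is a smooth cutoff on the scale $\rho$, equal to one on the patch, then
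\begin{equation}
\|(\Hb_0-i/\rho)\eta\psi\|\le C\left(\|\Hb\psi\|+\|\psi\|/\rho\right),
\label{local}
\end{equation}
with the norms on the right taken over a neighborhood of the patch.

Now take a sequence of Hamiltonians obeying Eq.~(\ref{class}), and lengths $\rho_n\to\infty$ with $\rho_n/L_n\to0$. Suppose that $\|\psi_n\|+\rho_n\|\Hb\psi_n\|$ stays bounded on each annulus $\lambda^{-1}<r/\rho_n<\lambda$. By Eq.~(\ref{local}), the Fourier transform of $\eta\psi_n$ has weight $O(K^{-2})$ at distances greater than $K/\rho_n$ from the nodes. After division by $\rho_n$ it is bounded and equicontinuous in $\rho_n(\vec k-\vec k_a)$, since $\eta\psi_n$ occupies a region of size $\rho_n$. A subsequence therefore approaches $\rho_n^{-1}\sum_ae^{i\vec k_a\cdot\vec r}w_a(\vec r/\rho_n)$ in mean square on each annulus. We call the $w_a$ its scaling limit. If also $\rho_n\Hb\psi_n-z\psi_n\to0$ on annuli, Eq.~(\ref{taylor}) applied to test functions gives $D_aw_a=zw_a$.

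Let $m_\psi(\rho)$ be the norm of $\psi$ on the ring $\rho\le1+r<2\rho$ around a chosen vortex, and let $\|\psi\|_*=\sup_{\rho\ge1}m_\psi(\rho)/\rho$. Let $P$ project onto the sites within a distance $R_0$ of a vortex, which from now on we call the core. For sufficiently large $R_0$ and small $\delta$, both independent of $L$, we have the Hardy inequality
\begin{equation}
\|\psi\|_*\le C\left(\|\Hb\psi\|+\|P\psi\|\right)
\label{hardy}
\end{equation}
for all $\psi$ supported in $r<\delta L$ with $\|\psi\|_*<\infty$. By subtracting $P\psi$, it suffices to treat $P\psi=0$. If the inequality failed, there would be a sequence with $R_0\to\infty$, $\delta\to0$, $\|\psi_n\|_*=1$ and $\|\Hb\psi_n\|\to0$. Choose $\rho_n$ with $m_{\psi_n}(\rho_n)\ge\rho_n/2$. The scaling limit of $\psi_n/\rho_n$ is a nonzero solution of $D_aw_a=0$ with $m(\lambda)\le\lambda$ for all $\lambda>0$. By (i) it has $m(\lambda)\propto\lambda^{1/2}$, which is impossible as $\lambda\to0$.

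We next determine the far field of lattice solutions. Let $\Psi_a^\pm=e^{i\vec k_a\cdot\vec r}w_a^\pm$, set to zero for $r<1$. By Eq.~(\ref{taylor}), $\Hb\Psi_a^\pm=O(d^{-5/2}+d^{-1/2}/L)$. Let $\eta_\rho$ fall smoothly from one to zero across the ring of radius $\rho$, and define the flux
\begin{equation}
B_\rho(u,v)=i\langle u,\eta_\rho\Hb v\rangle-i\langle\Hb u,\eta_\rho v\rangle,
\qquad B=\lim_{\rho\to\infty}B_\rho .
\label{flux}
\end{equation}
Since $[\eta_\rho,\Hb]=O(1/\rho)$, we have $|B_\rho|\le Cm_u(\rho)m_v(\rho)/\rho$. Terms connecting different nodes oscillate and drop out of the limit, so $B(\Psi_a^\pm,\Psi_b^\pm)=\pm\delta_{ab}$ and $B(\Psi_a^+,\Psi_b^-)=0$. In a scaling limit, $\rho_n^{1/2}B_{\lambda\rho_n}(\Psi_a^\pm,\psi_n)$ tends to the continuum flux between $w_a^\pm$ and $w_a$ at radius $\lambda$.

For an isolated vortex, suppose that $\|u\|_*<\infty$ and $\Hb u=O(d^{-5/2})$. The sums defining $b_a^\pm=\pm B(\Psi_a^\pm,u)$ then converge, and we claim that
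\begin{equation}
u=\sum_{a,\pm}b_a^\pm\Psi_a^\pm+u',\qquad m_{u'}(\rho)=O(\rho^{-\beta}),\qquad u'=O(1/r).
\label{far}
\end{equation}
Write $m=m_{u'}$. If $\rho^\beta m(\rho)$ were unbounded, $c_K=\sup_\rho m(\rho)/(\rho^{-\beta}+\rho/K)$ would diverge as $K\to\infty$. Choose $\rho_K$ at which this ratio exceeds $c_K/2$. Then $\rho_K\to\infty$, $\rho_K^\beta m(\rho_K)\to\infty$, and
\[
m(\lambda\rho_K)\le2\max(\lambda^{-\beta},\lambda)\,m(\rho_K).
\]
By (i), the scaling limit of $u'/m(\rho_K)$ is a nonzero combination of the $w_a^\pm$. On the other hand $B(\Psi_a^\pm,u')=0$, so summing Eq.~(\ref{flux}) from $\rho_K$ outward gives
\[
|B_{\rho_K}(\Psi_a^\pm,u')|\le C\left[\rho_K^{-1}+\rho_K^{-3/2}m(\rho_K)\right].
\]
After multiplication by $\rho_K^{1/2}/m(\rho_K)$ this tends to zero. The limit thus has no flux with any $w_a^\pm$, a contradiction. The pointwise bound follows from Eq.~(\ref{local}), since a column of $(\Hb_0-i/\rho)^{-1}$ has norm $O(\sqrt{\ln\rho})$. Note that $u'$ is normalizable, and that $B(u,u)=\sum_a(|b_a^+|^2-|b_a^-|^2)$.

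A similar sum connects different length scales. Let $\ell\le\delta L/8$, and suppose that for $r\le4\ell$ we have $(\Hb-z)u=O(d^{-5/2})$ with $|z|\le1/\ell$, and $m_u(\rho)\le C\rho$. Then Eq.~(\ref{flux}) gives, for $\rho\le\rho'\le\ell$,
\begin{equation}
|B_\rho(\Psi_a^\pm,u)|\le|B_{\rho'}(\Psi_a^\pm,u)|+C\left(\rho^{-1/2}+\rho'^{1/2}\|u\|/\ell\right).
\label{match}
\end{equation}
At $\rho'=\ell$ the first term on the right is at most $C\ell^{-1/2}\|u\|$. Consequently, if $\ell\to\infty$ and $\|u\|^2/\ell\to0$, any site-by-site limit of $u$ has all $b_a^\pm=0$ and is normalizable.

Call an isolated vortex generic if it has no normalizable state at exactly zero energy. To justify the name, let $\mathcal Y$ be the space of normalizable $u$ for which $\Hb u$ vanishes outside the core. It has finite dimension by Eq.~(\ref{hardy}), and $\Hb+\lambda P$ maps it into the functions on the core. This map is one-to-one at $\lambda=i$, because ${\rm Im}\langle u,(\Hb+iP)u\rangle=\|Pu\|^2$ and Eq.~(\ref{hardy}) applies. It is therefore one-to-one for all but finitely many $\lambda$. Any vortex thus becomes generic after an arbitrarily small shift of its core levels.

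For a generic vortex and a source $g=O(d^{-5/2})$, we now show that $u_\omega=(\Hb-i\omega)^{-1}g$ converges at each site as $\omega\to0^+$. We have
\[
\omega\|u_\omega\|^2={\rm Im}\langle g,u_\omega\rangle\le C\|u_\omega\|_* .
\]
If $\|u_\omega\|_*$ diverged along a sequence, $v=u_\omega/\|u_\omega\|_*$ would satisfy $\omega\|v\|^2\to0$ and $\|\Hb v\|\to0$. By Eqs.~(\ref{hardy}) and (\ref{match}), with $\ell=1/\omega$, a subsequence would converge to a nonzero normalizable zero mode. Hence $\|u_\omega\|_*$ and $\omega\|u_\omega\|^2$ are bounded. Along a subsequence $u_\omega\to u$ with $\Hb u=g$, and $\omega^{1/2}u_\omega$ has a square-integrable scaling limit on the scale $1/\omega$, with $D_aw_a=iw_a$. Use Eq.~(\ref{match}) with $\rho'=\lambda/\omega$, and let $\omega\to0$, $\lambda\to0$ and $\rho\to\infty$ in that order. Property (ii) then gives $b_a^-=0$. This outgoing solution, which we denote by $G_+g$, is unique. Indeed, a difference $v$ of two such solutions has $0=B(v,v)=\sum_a|b_a^+|^2$, so it is normalizable and vanishes.

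A generic vortex therefore has four exact zero-energy scattering states,
\begin{equation}
\psi_a=\Psi_a^--G_+\Hb\Psi_a^-=\Psi_a^-+\sum_bS_{ba}\Psi_b^++O(1/r),
\label{scatt}
\end{equation}
and $B(\psi_a,\psi_b)=0$ shows that $S$ is unitary. Their existence implies, for any isolated vortex, that
\begin{equation}
\dim\mathcal Y<{\rm rank}\,P .
\label{leak}
\end{equation}
Otherwise, choose a real $\lambda$ for which $\Hb+\lambda P$ is generic, and let $\psi_1$ be one of its scattering states. The map from $\mathcal Y$ would be onto, so $(\Hb+\lambda P)u=P\psi_1$ for some $u\in\mathcal Y$. Then $i\|P\psi_1\|^2=B(\psi_1,u)=0$, and Eq.~(\ref{hardy}) would force $\psi_1=0$.

We turn to the measurable quantities. The thermally broadened local DOS per spin is
\begin{equation}
N_i(E)=-\tfrac12\tr\left[f'(\Hb-E)\right]_{ii},
\end{equation}
where $f$ is the Fermi function and $\tr$ acts on Nambu indices. At $E=0$ this is the quantity computed in Ref.~\cite{wm}. We write $N(E)$ for its average over sites, and indicate other site averages by a bar. Our first result concerns any smooth even function $F$ whose derivatives of all orders, including $F$ itself, decay faster than any power. For $T\le1$ and $\Lambda=\ln(1+TL)$,
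\begin{equation}
\overline{\tr\left[F(\Hb/T)-F(\Hb_0/T)\right]_{ii}}
=\frac{H}{\Phi_0}\left[\frac{\alpha}{2}F(0)\,\Lambda+O(1+T\Lambda)\right].
\label{main}
\end{equation}

To prove this, put $\ell=1/T$ and $\Kb=\ell\Hb$, and divide the lattice into squares $Q$ of side $\lceil\ell\rceil$. Suppose first that $\ell\le cL$ with $c$ small. With $\|X\|_4^4=\Tr(X^\dagger X)^2$, every square, including those that contain a vortex, satisfies
\begin{equation}
\|1_Q(\Kb-i)^{-1}\|_4\le C .
\label{schatten}
\end{equation}
For a square $Q'$ of side $\rho$, a Brillouin zone integral gives
\[
\|1_{Q'}(\Hb_0-i/\rho)^{-1}\|_4^4\le\Tr1_{Q'}(\Hb_0^2+\rho^{-2})^{-2}\le C\rho^4 .
\]
Together with Eq.~(\ref{local}), this proves Eq.~(\ref{schatten}) when $Q$ is a patch. Otherwise, restrict $(\Hb-iT)^{-1}$ to the sources $g$ for which $u=(\Hb-iT)^{-1}g$ vanishes in the nearby core. The orthogonal complement has bounded dimension and contributes at most $C\ell$ to $\|1_Q(\Hb-iT)^{-1}\|_4$. For the retained sources, Eq.~(\ref{hardy}) applied to $u$, cut off at a radius of several $\ell$, gives $m_u(\rho)\le C\rho\|g\|$. Cover $Q$ outside the core by a bounded number of patches of each dyadic size $\rho\le\ell$. By Eq.~(\ref{local}) each contributes $C\rho$, and the sum is $C\ell$, as required.

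Let $h_i=(1+|\vec r_i-\vec r_Q|^2/\ell^2)^{1/2}$, where $\vec r_Q$ is the center of $Q$, and let $\Rb=(\Kb-z)^{-1}$. Summing Eq.~(\ref{schatten}) over squares bounds $\|h^{-3}\Rb\|_4$. The commutator $[\Kb,h^n]$ is $h^{n-1}$ times a bounded operator, so by induction $h^{-n}\Rb h^n$ is $\Rb$ times a bounded operator. Inserting powers of $h$ and using H\"older's inequality, we find for any product containing at least four resolvents
\begin{equation}
|\Tr1_Q\Rb X_1\Rb X_2\cdots\Rb|\le C(z)\prod_k\|X_k\|_h,\qquad
\|X\|_h=\sup_{ij}|X_{ij}|/h_i^3 .
\label{product}
\end{equation}
Here the $X_k$ have finite range, and $C(z)$ is polynomial in $|z|$ and $1/|{\rm Im}\,z|$. Each resolvent may be taken at $z$ or at $i$. It may also belong to $\ell(\Hb_0+V[\vec q\,])$ with $|\vec q\,|\le C/\ell$, for which Eq.~(\ref{schatten}) follows from the resolvent identity. The Helffer-Sj\"ostrand formula\cite{methods}, applied to $(x-i)^4F(x)$, expresses $F(\Kb)$ as an integral of $(\Kb-z)^{-1}(\Kb-i)^{-4}$. Its weight vanishes faster than any power near the real axis and at infinity. Equation~(\ref{product}) therefore controls $I_Q=\Tr1_QF(\Kb)$ and its variations. In particular, the squares within a bounded multiple of $\ell$ from a vortex contribute $O(1)$ per vortex. If $\ell>cL$, the bound $|F(E/T)|\le C[1+(cLE)^2]^{-2}$ shows in the same way that both terms on the left of Eq.~(\ref{main}) are $O(L^{-2})$, which settles that case.

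For each remaining square, at distance $d$ from the vortices, we set $s_{ij}=1$ within $d/2$ of $Q$. Define $I_Q[\vec q\,]=\Tr1_QF(\ell\Hb_0+\ell V[\vec q\,])$. Let $\vec p\,'$ equal $\vec p$ within $d/4$ of $Q$ and fall smoothly to zero at $d/2$, and put $\Kb'=\ell(\Hb_0+V[\vec p\,'])$. Let $\eta$ fall from one to zero between $d/8$ and $d/5$. Then $\eta\Rb-\Rb'\eta=\Rb'X\Rb$, where $X=\Kb'\eta-\eta\Kb$. The entries of $X$ are $O(\ell/d)$ where $\eta$ varies and $O(\ell/d^2)$ elsewhere. Using this identity on each resolvent in turn gives
\[
I_Q-I_Q[\vec p\,']=O(\ell^4/d^4+\ell/d^2).
\]
Next, $\tau_2$ anticommutes with $\Hb_0$ and commutes with $V$, so $I_Q[\vec q\,]$ is even in $\vec q$ and its first variation vanishes at $\vec q=0$. Equation~(\ref{product}) bounds its second variation. The first variation at $\vec q$ in the direction $\vec q_1$ is therefore at most $C\ell^2\sup|\vec q\,|\,\sup(|\vec q_1|/h^3)$. Since $|\vec p\,'-\vec p_Q|\le Ch\ell/d^2$, where $\vec p_Q=\vec p(\vec r_Q)$, we may replace $\vec p\,'$ by the constant $\vec p_Q$ with an error $O(\ell^3/d^3)$.

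For uniform flow the eigenvalues are $\vec p_Q\cdot\nabla\xi_k\pm E_k$, with $E_k=(\xi_k^2+\Delta_k^2)^{1/2}$. Expansion in $\vec p_Q$ gives
\begin{align*}
I_Q[\vec p_Q]-I_Q[0]&=|Q|\int\frac{d^2k}{(2\pi)^2}\,(\ell\vec p_Q\cdot\nabla\xi_k)^2F''(\ell E_k)+O(\ell^4/d^4)\\
&=|Q|\,p_Q^2\,\frac{\alpha F(0)}{\pi}+O(\ell^4/d^4+\ell/d^2),
\end{align*}
where we used $\int_0^\infty xF''dx=F(0)$. Per vortex, the sum of $|Q|p_Q^2$ is $(\pi/2)\Lambda+O(1)$ by Eq.~(\ref{class}), the sum of $\ell^3/d^3$ is $O(1)$, and the sum of $\ell/d^2$ is $O(1+T\Lambda)$. This proves Eq.~(\ref{main}).

Choose $F(x)={\rm sech}^2(x/2)/8$, and let $H\to0$ with $\tau=TL>1$ fixed. The field-induced DOS is then
\begin{equation}
N(0)-N(0)|_{H=0}=\left(\frac H{\Phi_0}\right)^{1/2}\frac{\alpha\ln\tau+O(1)}{16\,\tau}.
\label{sqrt}
\end{equation}
For large $\tau$ it is bounded above and below by positive multiples of $H^{1/2}$, with no logarithmic correction in $H$. The cores, including the oscillations found in Ref.~\cite{mt}, can enter only through the $O(1)$ term. Choosing for $F$ the entropy of a fermion level, with $F(0)=\ln2$, gives an entropy $(\alpha\ln2/2)\Lambda+O(1+T\Lambda)$ per vortex and layer. The field-induced quasiparticle specific heat, averaged over a wide range of $\ln T$ within $1/L\ll T\ll1/\ln L$, is thus $(v_F/v_\Delta)k_B\ln2/2$ per vortex. This is the Doppler-shift value. A semiclassical count of core states had suggested twice that value\cite{kv}, and Eq.~(\ref{main}) excludes such an enhancement at low temperatures. Our remainder depends on $\alpha$, so Eq.~(\ref{sqrt}) does not describe the plateau expected for $v_\Delta/L\ll T\ll v_F/L$.

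At $T=0$ the DOS of a clean vortex lattice can vanish\cite{mhs,mt}, so a law for $N(0)$ requires some broadening. We show that broadening in the cores alone suffices. Give the core sites any fixed damping $\Gamma>0$, and define
\[
G=(\Hb-i\Gamma P-E-i\omega)^{-1},\qquad
N_\Gamma(E)=\liminf_{\omega\to0^+}\,\overline{{\rm Im}\tr G_{ii}}/2\pi .
\]
Our second result is that, for all sufficiently weak fields and with constants that depend on $\Gamma$,
\begin{equation}
N_\Gamma(E)\ge cH^{1/2}\quad(|E|\le1/L),\qquad
\frac L2\int_{-1/L}^{1/L}N_\Gamma(E)\,dE\le CH^{1/2}.
\label{damped}
\end{equation}
The lower bound holds at $E=0$ itself, and the upper bound shows that it is sharp on average.

Since ${\rm Im}\,G=G(\omega+\Gamma P)G^\dagger$, the lower bound follows if each vortex has $\sum_g\|Gg\|^2\ge cL$ for $0<\omega\le1/L$, where $g$ runs over an orthonormal basis of its core. Suppose instead that this sum is $o(L)$ along a sequence with $L\to\infty$. For $u=Gg$ we have $\Gamma\|Pu\|^2\le{\rm Im}\langle g,u\rangle$, so $\|Pu\|\le1/\Gamma$. Equation~(\ref{hardy}), applied after cutting off at $r=\delta L$, gives $m_u(\rho)\le C\rho$ for $\rho\le\delta L/4$. Pass to a subsequence on which $\Hb$ converges to the Hamiltonian of an isolated vortex and each $u$ converges at every site. By Eq.~(\ref{match}), with $\ell=\delta L/16$, the limits are normalizable. They solve $(\Hb-i\Gamma P)u=g$ for every $g$ in the core, which contradicts Eq.~(\ref{leak}).

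For the upper bound, note that $G$ is the average of $(\Hb+\lambda P-E-i\omega)^{-1}$ over a Lorentzian distribution of $\lambda$ with width $\Gamma$\cite{lloyd}. The term $\lambda P$ has bounded rank per vortex, and so changes the number of levels in any interval by a bounded number per vortex. By Eq.~(\ref{main}) at $T=1/L$, the number of levels of $\Hb$ per vortex with $|E|\le2/L$ is also bounded. This completes the proof.

The same damping has a much smaller effect for s-wave pairing. In that case $\Hb_0$ is gapped, and a partition of unity on a large fixed scale gives $\|u\|\le C(\|\Hb u\|+\|Pu\|)$ for large $R_0$. Together with $\Gamma\|PGg\|^2\le\|g\|\,\|Gg\|$, this bounds $G$ at $E=0$, so $N_\Gamma(0)\le CH$. The ratio of the d-wave and s-wave DOS therefore diverges at least as fast as $H^{-1/2}$.

Finally we consider the local DOS of a generic isolated vortex without damping. Let $g$ be a unit vector on site $i$, and let $b$ be the vector of outgoing amplitudes of $u=G_+g$. Equation~(\ref{flux}) gives $2\,{\rm Im}\langle g,u\rangle=|b|^2$ and $i\langle\psi_a,g\rangle=(S^\dagger b)_a$. Since $S$ is unitary, ${\rm Im}\tr[(\Hb-i\omega)^{-1}]_{ii}$ tends to $\sum_a|\psi_a(i)|^2/2$. By Karamata's theorem\cite{tauber} the local spectral weight in $[-E,E]$ is then asymptotic to $E\sum_a|\psi_a(i)|^2/\pi$, and
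\begin{equation}
\lim_{T\to0}N_i(0)=\frac1{4\pi}\sum_{a=1}^4|\psi_a(i)|^2 .
\label{core}
\end{equation}
By Eq.~(\ref{hardy}) no $\psi_a$ vanishes throughout the core. The zero-bias conductance of the core thus tends to a finite, nonzero limit. A generic core has no zero-energy bound state, as was found numerically in Ref.~\cite{ft98}, and it cannot have a vanishing zero-bias DOS either.

Now insert Eq.~(\ref{scatt}) into Eq.~(\ref{core}). Unitarity removes $S$ from the terms quadratic in the outgoing waves. The interference between incoming and outgoing waves at the same node vanishes, because $w^+$ and $w^-$ are orthogonal at each point. With $x$ and $y$ along the two nodal directions, we obtain our third result,
\begin{align}
\lim_{T\to0}N_i(0)={}&\frac1{\pi J}\left[\frac1{\sqrt{v_\Delta^2x^2+v_F^2y^2}}+\frac1{\sqrt{v_F^2x^2+v_\Delta^2y^2}}\right]\nonumber\\
&+\frac1{2\pi}{\rm Re}\sum_{a\ne b}S_{ba}\,\Psi_a^-(i)^\dagger\Psi_b^+(i)+O(r^{-3/2}),
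\label{tail}
\end{align}
where
\begin{equation}
J=\int_0^{2\pi}\cos\left[\frac{\alpha}{\sqrt{\alpha^2-1}}\arctan\left(\sqrt{\alpha^2-1}\,\cos\theta\right)\right]d\theta .
\label{J}
\end{equation}
The core appears at order $1/r$ only in the second term, which oscillates at the internodal wave vectors. The angular form of the first term was obtained by Mel'nikov\cite{melnikov} from the linearized equations, without its amplitude. We have $J=2\pi J_0(1)$ at $\alpha=1$, where $J_0$ is the Bessel function, and $J\simeq(4/\alpha)\ln4\alpha$ for $\alpha\gg1$. A bare $\pi$ flux\cite{nsb} would give $J=2\pi$.

Equation~(\ref{tail}) can be compared with the Doppler approximation, $N_i(0)=(|x|+|y|)/4\pi v_\Delta r^2$. Averaged over angles, the smooth term exceeds this by the factor
\begin{equation}
Z=\frac1J\int_0^{2\pi}\cos\left[\arctan\left(\sqrt{\alpha^2-1}\,\cos\theta\right)\right]d\theta .
\end{equation}
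The argument of the cosine in Eq.~(\ref{J}) is the larger of the two in magnitude and stays below $\pi/2$, so $Z>1$. It equals $1/J_0(1)\approx1.31$ at $\alpha=1$, and it tends to one as $\alpha\to\infty$ because the two integrals differ by $O(\alpha^{-2})$. The semiclassical theory thus gives the correct total weight at large anisotropy, although it places that weight along the bond directions and the exact tail lies along the nodes. For tunneling microscopy, Eq.~(\ref{tail}) predicts that a zero-bias map, averaged over its atomic-scale oscillations, has a $1/r$ tail whose shape and absolute magnitude are fixed by $v_F$ and $v_\Delta$ alone. We expect this tail at distances large compared with the core and small compared with $L$ and $v_\Delta/T$. It should persist even when competing order in the core removes the zero-bias peak.

\end{document}
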